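# Subcritical branching processes in random environment without the Cramér condition: arbitrary tails

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vatutin and Zheng found the survival asymptotics of a subcritical branching process in random environment whose associated random walk has a smooth, regularly varying tail of index greater than 2. We prove an exact asymptotic formula for *every* associated walk that drifts to $-\infty$ and has no positive exponential moment, under offspring conditions satisfied by the Poisson and geometric families. For regularly varying tails, we remove the smoothness, finite variance, non-lattice and offspring second-moment hypotheses of their theorem. The main tool is a ratio limit theorem for first-passage times that needs no regularity of the step distribution. It also gives the survival asymptotics of critical processes without Spitzer's condition.

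## 1. Introduction and results

Let $f,f_1,f_2,\dots$ be i.i.d. random probability generating functions, with $f(s)=\sum_k f[k]s^k$ and $m=f'(1)\in(0,\infty)$. Given this environment, the individuals of generation $n-1$ reproduce independently according to $f_n$. Let $Z_n$ be the size of generation $n$. We write $\mathbf P_z$ when $Z_0=z$, and $\mathbf P=\mathbf P_1$. Put
$$X=\log m,\quad X_k=\log f_k'(1),\quad S_n=X_1+\dots+X_n,\quad \bar F(x)=\mathbf P(X>x),$$
$$f_{0,n}=f_1\circ\dots\circ f_n,\quad f_{0,0}(s)=s,\quad \eta=f''(1)/(2m^2).$$
For $x\ge0$ let
$$\tau_x=\min\{k\ge1:S_k<-x\},\qquad \tau=\tau_0,\qquad p_n=\mathbf P(\tau>n).$$
The subcritical non-Cramér regime is defined by

**(H)** $S_n\to-\infty$ a.s., and $\mathbf Ee^{\theta X}=\infty$ for every $\theta>0$.

Recall that $\mathbf E\tau<\infty$ if $S_n\to-\infty$, and $\mathbf E\tau=\infty$ if $S$ oscillates [8, XII.2].

### 1.1. Previous results

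Vatutin and Zheng [11] assume the following.

1. $X$ is non-lattice, $\mathbf EX=-a<0$, and $\mathbf EX^2<\infty$.
2. $\bar F$ is regularly varying with index $-\beta<-2$, and $\bar F(x)-\bar F(x+h)\sim h\beta\bar F(x)/x$ for each $h>0$.
3. $\mathbf P(\eta>x)=o\big(1/(\log x\,(\log\log x)^{1+\delta})\big)$ for some $\delta>0$.
4. Given $X>x$, the variable $f(1-e^{-x})$ converges in law as $x\to\infty$ to some $\gamma$ with $\mathbf P(\gamma<1)>0$.

With $\gamma$ independent of the environment, they prove
$$\mathbf P(Z_n>0)\sim K\bar F(an),\qquad K=\sum_{j\ge0}\mathbf E[1-f_{0,j}(\gamma)].\tag{1}$$

To my knowledge this is still the best result under (H) for general offspring laws. Related later work retains regular variation. Bansaye and Vatutin [2] treat exponentially tilted regularly varying densities, which is a different regime. Xu [13, 14] treats exponential functionals of Lévy processes and random walks, with an application to stable continuous-state branching.

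For the walk alone, Denisov and Shneer [5], extending Doney [6], prove
$$\mathbf P(\tau_x>n)\sim \mathbf E\tau_x\,\mathbf P(S_n\ge0)/n.\tag{2}$$
They assume that $\mathbf P(S_n\ge0)/n$ is a subexponential sequence and that $\mathbf P(S_n\ge y)\sim\mathbf P(S_n\ge0)$ for fixed $y$. Recent local refinements for Lévy processes [12] assume local regular variation.

### 1.2. New results

Call a sequence $x_i\to\infty$ *flat* if $\bar F(x_i+c)/\bar F(x_i)\to1$ for every $c>0$. Flat sequences exist under (H), because $\limsup_x\bar F(x+c)/\bar F(x)=1$ for each $c$. We weaken assumption 4 to

**(G)** There is $\gamma$ with $\mathbf P(\gamma<1)>0$ such that, along every flat sequence, the law of $f(1-e^{-x_i})$ given $X>x_i$ converges to that of $\gamma$.

Given $f$, let $\zeta$ equal $(k-1)/m$ with probability $kf[k]/m$, for $k\ge1$. Then $\mathbf E[\zeta\mid f]=2\eta$. We consider three alternative hypotheses.

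**(A)** For some $\delta\in(0,1]$, $\ \sup_t\mathbf E[\zeta^\delta\mid X\ge t]<\infty$. The supremum is over all $t$ with $\mathbf P(X\ge t)>0$.

**(B)** $\mathbf EX=-a\in(-\infty,0)$, the Smith–Wilkinson condition $\mathbf E|\log(1-f(0))|<\infty$ of [10] holds, and $\bar F$ is intermediate regularly varying:
$$\lim_{\varepsilon\downarrow0}\liminf_{x\to\infty}\bar F((1+\varepsilon)x)/\bar F(x)=1.$$

**(C)** $\mathbf EX=-a<0$, $\mathbf EX^2<\infty$, $\mathbf E\log^+\zeta<\infty$, $\bar F(x+\sqrt x)\sim\bar F(x)$, and $p_n\sim\mathbf E\tau\,\bar F(an)$.

**Theorem 1.** *Assume (H), (G), and one of (A), (B), (C). Then the constant $K$ in (1) lies in $(0,\infty)$, and*
$$\mathbf P(Z_n>0)\sim\frac{K}{\mathbf E\tau}\,\mathbf P(\tau>n).\tag{3}$$
*In cases (B) and (C), the right side is asymptotic to $K\bar F(an)$.*

**Case (A) is the main result.** It imposes nothing on the law of $X$ beyond (H). The tail need not be subexponential or even long-tailed, and $X$ need not have a mean.

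Condition (A) holds whenever $\eta$ is bounded, as it is for Poisson and geometric offspring. For these two families $f(1-e^{-x})$ equals $\exp(-e^{X-x})$ and $(1+e^{X-x})^{-1}$ respectively, so (G) holds with $\gamma=0$. Then $K=\mathbf ET$, where $T$ is the extinction time. Thus, for these families, (H) alone implies
$$\frac{\mathbf P(T>n)}{\mathbf ET}\sim\frac{\mathbf P(\tau>n)}{\mathbf E\tau}.$$

**Case (B) strictly contains the theorem of [11].** Assumption 3 gives $\mathbf E\log^+\eta<\infty$, and Cauchy–Schwarz gives $1/(1-f(0))\le2\eta+e^{-X}$. Case (B) allows every index $\beta\ge1$ with finite mean, lattice walks, and offspring laws with a.s. infinite variance. It needs no local condition on $\bar F$.

**Case (C) extends (1) to lighter tails** under the offspring assumptions of [11], or weaker ones. Its conditions on the walk hold for lognormal tails and for Weibull tails $e^{-x^\alpha}$ with $\alpha<1/2$, given negative mean and finite variance [5].

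Formula (1) is false in the generality of (3). Suppose $\bar F(x)\sim e^{-x^\alpha}$ with $1/2<\alpha<1$, $\mathbf EX=-a<0$, and all moments are finite. The central limit theorem gives $p_{n+1}\ge c\bar F(an-\sqrt n)$, so $p_n/\bar F(an)\to\infty$. For these tails (2) holds [5], and case (A) yields $\mathbf P(Z_n>0)\sim K\mathbf P(S_n\ge0)/n$.

The next theorem describes how survival occurs. Let $U=U_\ell=\min\{j:X_j>\ell\}$.

**Theorem 2.** *Under the hypotheses of Theorem 1, $Z_n\to\infty$ in probability given $Z_n>0$. For every $j\ge1$,*
$$\lim_{\ell\to\infty}\limsup_{n\to\infty}\Big|\mathbf P(U=j\mid Z_n>0)-K^{-1}\mathbf E[1-f_{0,j-1}(\gamma)]\Big|=0.$$
*In case (A), for every $\varepsilon>0$,*
$$\lim_{\ell\to\infty}\liminf_{n\to\infty}\mathbf P\Big(U\le n,\ \max_{U\le k\le n}\Big|\frac{Z_k}{Z_Ue^{S_k-S_U}}-1\Big|\le\varepsilon\ \Big|\ Z_n>0\Big)=1.$$

Both theorems rest on a result about random walks. Put
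$$R_n=-\min_{0\le k\le n}S_k,\qquad h_n(x)=\mathbf P(R_n\le x),\qquad V(x)=\sum_{j\ge0}\mathbf P(\chi_1+\dots+\chi_j\le x),$$
where the $\chi_i$ are independent copies of $\chi=-S_\tau$. Thus $h_n(x)=\mathbf P(\tau_x>n)$ for $x\ge0$, and $h_n(x)=V(x)=0$ for $x<0$. The renewal function $V$ is finite, unbounded, and subadditive on $[0,\infty)$.

**Theorem 3.** *Suppose that $S$ satisfies (H) or oscillates. Then:*

*(i) $h_{n+1}(x)/h_n(x)\to1$ as $n\to\infty$, uniformly in $x\ge0$;*

*(ii) $h_n(x)/p_n\to V(x)$ for every $x$;*

*(iii) for every $c>0$, $\ \sup_{n\ge0}h_n(x+c)/h_n(x)\to1$ as $x\to\infty$.*

The new features are the absence of tail regularity and the uniformity. For oscillating walks and fixed $x$, compare Bertoin and Doney [3].

**Theorem 4.** *If $S$ oscillates and (A) holds, then $\mathbf P(Z_n>0)/p_n$ converges to a limit in $(0,\infty)$.*

This conclusion was known under Spitzer's condition with parameter in $(0,1)$ [1], and for certain walks in the Cauchy domain of attraction [7]. Those papers use different offspring conditions, which in [1] are only logarithmic. Theorem 4 allows every oscillating walk.

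I do not claim that (A) is optimal. Section 7 shows, however, that for arbitrary tails it cannot be replaced by assumption 3.

**Sources of ideas.** The constant $K$ and the decomposition at the first large jump come from [11]. Lemma 5 adapts the idea behind the Chung–Erdős strong ratio limit theorem [4]; compare the use of ratio limits without regularity for random trees in [9]. Rearranging increments is classical in fluctuation theory [8, Ch. XII].

Throughout, $C$ denotes a finite constant that may change from line to line.

## 2. Proof of Theorem 3

Since $p_{n+k}\ge p_np_k$, the limit $\rho=\lim p_n^{1/n}$ exists. We claim that $\rho=1$. If $S$ oscillates, this follows from $\sum p_n=\infty$. Under (H), for every $b>0$,
$$p_{n+1}\ge\bar F(bn)\,\mathbf P(X\ge-b)^n\quad\text{and}\quad\limsup_n\bar F(bn)^{1/n}=1.$$
Hence $\rho\ge\mathbf P(X\ge-b)$, and we let $b\to\infty$.

Put $\nu=\lfloor n/2\rfloor$ and $N=\lfloor n/4\rfloor$. Fix $d>0$ such that $q:=\mathbf P(X\ge d)>0$ and $\mathbf P(\chi\ge d)>0$.

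**Lemma 5.** *Fix $b\in\mathbb N$ and a Borel set $D\subset\mathbb R^b$. Let $D_i=\{(X_{i+1},\dots,X_{i+b})\in D\}$. Uniformly over events $\mathcal A$ with $\mathbf P(\mathcal A)\ge p_n$,*
$$\min_{0\le i<N}\mathbf P(\mathcal A\cap D_i)\le(\mathbf P(D_0)+o(1))\,\mathbf P(\mathcal A).$$

*Proof.* Let $Y=N^{-1}\sum_{i<N}\mathbf 1_{D_i}$. Within each residue class modulo $b$ the indicators are independent. Hoeffding's inequality and $\rho=1$ give
$$\mathbf P(Y>\mathbf P(D_0)+\varepsilon)\le be^{-2\varepsilon^2\lfloor N/b\rfloor}=o(p_n).$$
The minimum is therefore at most $\mathbf E[Y;\mathcal A]\le(\mathbf P(D_0)+\varepsilon)\mathbf P(\mathcal A)+o(p_n)$. ∎

### Step 1: inserting upward steps

Fix $b\in\mathbb N$. We show that, uniformly in $0\le u\le x$,
$$\mathbf P(\tau_u>\nu,\ \tau_x>n-b)\le(1+o(1))\,\mathbf P(\tau_u>\nu,\ \tau_{u\vee(x-bd)}>n).\tag{4}$$
Let $\mathcal A$ be the event on the right, so $\mathbf P(\mathcal A)\ge p_n$. Take $D=[d,\infty)^b$. For $i<N$, let $S^*$ be the walk obtained by deleting $X_{i+1},\dots,X_{i+b}$. It is a copy of $S$ independent of $D_i$. On $D_i$,
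$$S_k\ge S^*_{k\wedge i}\quad(k\le i+b),\qquad S_k\ge S^*_{k-b}+bd\quad(k>i+b).$$
Hence $\mathcal A$ occurs whenever $D_i$ occurs and $S^*$ satisfies the event on the left of (4). So $\mathbf P(\mathcal A\cap D_i)$ is at least $q^b$ times the left side of (4). Since $\mathbf P(D_0)=q^b$, Lemma 5 gives (4).

Taking $u=x$ and $b=1$ proves (i).

### Step 2: a late first descent is negligible

We show that, uniformly in $x\ge0$,
$$\mathbf P(\nu<\tau\le n,\ \tau_x>n)=o(h_n(x)).\tag{5}$$
Fix $b$ and put $z=bd$. By (4) with $u=0$,
$$\mathbf P(\tau>\nu,\ \tau_x>n)\le(1+o(1))\,\mathbf P(\tau>\nu,\ \tau_{(x-z)^+}>n).\tag{6}$$
If $x\le z$, the right side is $(1+o(1))p_n$. Subtracting $p_n$ shows that the left side of (5) is $o(p_n)$.

Suppose $x>z$. Let $\Lambda_k=\{S_k\ge-z,\ S_k<S_j\text{ for all }0\le j<k\}$, so that $\sum_{k\ge0}\mathbf P(\Lambda_k)=V(z)$. For $0\le k\le\nu$ consider the events
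$$\Lambda_k\cap\{S_{k+j}\ge S_k\text{ for }j\le\nu\}\cap\{S_{k+j}\ge S_k-(x-z)\text{ for }j\le n\}.$$
They are disjoint, because $k$ is the first time at which the minimum over $[0,\nu]$ is attained. Each is contained in $\{\tau_x>n\}$. Therefore
$$\mathbf P(\tau>\nu,\ \tau_{x-z}>n)\sum_{k\le\nu}\mathbf P(\Lambda_k)\le h_n(x).$$
By (6), the left side of (5) is at most $(1/V(z)+o(1))h_n(x)$. Letting $b\to\infty$ proves (5).

### Step 3: moving the first excursion

For fixed $M$ we show that, uniformly in $x\ge0$,
$$\mathbf P(M<\tau\le\nu,\ \tau_x>n)\le(p_M+o(1))\,h_n(x).\tag{7}$$
Fix $t\le\nu$ and $i<N$. Let $S'$ be the walk with increments
$$X_{t+1},\dots,X_{t+i},\ X_1,\dots,X_t,\ X_{t+i+1},\dots$$
It has the same law as $S$. On $\{\tau=t,\tau_x>n\}$ we have $S_k\ge S_t$ for $0\le k\le t$. Consequently
$$\begin{aligned}
S'_k&=S_{t+k}-S_t\ge-x&&(k\le i),\\
S'_{i+k}&=S_{t+i}-S_t+S_k\ge-x&&(k\le t),\\
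S'_k&=S_k\ge-x&&(t+i\le k\le n).
\end{aligned}$$
Moreover, $S'_{i+k}-S'_i$ first becomes negative at $k=t$. With $\tau^{(i)}=\min\{k\ge1:S_{i+k}<S_i\}$, it follows that
$$\mathbf P(\tau=t,\ \tau_x>n)\le\mathbf P(\tau^{(i)}=t,\ \tau_x>n).$$
Sum over $M<t\le\nu$. For every $i<N$, the left side of (7) is then at most $\mathbf P(\tau^{(i)}>M,\ \tau_x>n)$. The event $\{\tau^{(i)}>M\}$ depends only on $X_{i+1},\dots,X_{i+M}$ and has probability $p_M$. Lemma 5 gives (7).

### Step 4: an approximate renewal equation

By the Markov property,
$$\mathbf P(\tau\le M,\ \tau_x>n)=\mathbf E[h_{n-\tau}(x-\chi);\tau\le M].$$
By (i), this differs from $\mathbf Eh_n(x-\chi)$ by at most $(p_M+o(1))h_n(x)$. Combine this with (5) and (7), and let $M\to\infty$. We obtain
$$h_n(x)=p_n+\mathbf Eh_n(x-\chi)+o(h_n(x))\quad\text{uniformly in }x\ge0.\tag{8}$$

Fix $x\ge0$ and iterate (8) $J$ times:
$$h_n(x)=p_n\sum_{j<J}\mathbf P(\chi_1+\dots+\chi_j\le x)+\mathbf Eh_n(x-\chi_1-\dots-\chi_J)+o(h_n(x)).$$
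The middle term lies between $0$ and $\mathbf P(\chi_1+\dots+\chi_J\le x)h_n(x)$. Letting $n\to\infty$ and then $J\to\infty$ proves (ii).

Finally, (8) and (ii) give, uniformly in $x\ge x_1\ge0$,
$$\mathbf P(\chi\ge d)\Big(1-\frac{h_n(x-d)}{h_n(x)}\Big)\le\frac{p_n}{h_n(x_1)}+o(1)=\frac1{V(x_1)}+o(1).$$
So $h_n(x-d)/h_n(x)$ is close to $1$ once both $x$ and $n$ are large. For each of the finitely many remaining $n$, it tends to $1$ as $x\to\infty$. This proves (iii) for $c=d$, and iteration gives every $c$. ∎

### Consequences

By (iii), for each $\varepsilon>0$ there is $x_0$ such that $h_n(x+s)\le e^{\varepsilon(s+1)}h_n(x)$ for all $x\ge x_0$, $s\ge0$ and $n\ge0$. Together with (ii), this gives
$$h_n(x)\le C_\varepsilon e^{\varepsilon x}p_n\qquad(x\ge0,\ n\ge0).\tag{9}$$
Let $\mathcal E$ be a standard exponential variable independent of everything else, and set
$$\bar h_n(x)=\mathbf E\min(1,e^{x-R_n})=\mathbf Eh_n(x+\mathcal E),\qquad \bar V(x)=\mathbf EV(x+\mathcal E).$$
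The preceding bounds and dominated convergence give
$$\lim_{n\to\infty}\frac{\bar h_n(x)}{p_n}=\bar V(x),\qquad\lim_{x\to\infty}\sup_n\frac{\bar h_n(x)}{h_n(x)}=1.\tag{10}$$

Write $1-f_{0,n}(0)=e^{-W_n}$ for the survival probability given the environment. It is at most $e^{S_k}$ for each $k\le n$, so $W_n\ge R_n$. Hence, with no assumption on the offspring laws,
$$\mathbf P_z(Z_n>0)\le\bar h_n(\log z)\le z\,\mathbf Ee^{-R_n}\le Czp_n.\tag{11}$$

## 3. Large initial populations

In this section $S$ satisfies (H) or oscillates. We first show that the conditioned walk spends little time near its barrier.

**Lemma 6.** *For every $\delta>0$,*
$$\lim_{y\to\infty}\sup_n\mathbf E\Big[\sum_{k=0}^ne^{-\delta(y+S_k)}\ \Big|\ R_n\le y\Big]=0.$$

*Proof.* For $j\ge0$, let $I_j=[jd,(j+1)d)$ and $a_{k,j}=\mathbf P(y+S_k\in I_j,\ R_k\le y)$. By the Markov property and (9),
$$\mathbf P(y+S_k\in I_j,\ R_n\le y)\le Ce^{\delta jd/2}a_{k,j}\,p_{n-k}.$$

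Consider the event that $R_n\le y$ and that $k$ is the last time in $[0,n]$ at which $y+S$ lies in $I_j$. Its probability is at least $q\,a_{k,j}\,p_{n-k}$. This is clear for $k=n$. For $k<n$, it suffices to make a step of size at least $d$ and then never go below the level reached.

These events are disjoint as $k$ varies, and each implies $y-(j+1)d<R_n\le y$. Hence
$$q\sum_{k\le n}a_{k,j}\,p_{n-k}\le h_n(y)-h_n(y-(j+1)d).$$
The conditional expectation in the lemma is therefore at most
$$C\sum_{j\ge0}e^{-\delta jd/2}\Big(1-\frac{h_n(y-(j+1)d)}{h_n(y)}\Big).$$
Apply Theorem 3(iii) and dominated convergence. ∎

Let $\psi(v)=\mathbf E[\min(1,v\zeta)\mid f]$, and let $\psi_k$ be the corresponding function for $f_k$. The following truncated-moment bound is of a standard type.

**Lemma 7.** *For every environment and every $\lambda>0$ with $\lambda e^{-S_n}\le1$,*
$$1-\sum_{k=1}^n\psi_k(\lambda e^{-S_{k-1}})\le\frac{1-f_{0,n}(1-\lambda e^{-S_n})}{\lambda}\le1.$$

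*Proof.* For $u\in[0,1]$ and $k\ge1$,
$$ku\ge1-(1-u)^k\ge ku(1-u)^{k-1}\ge ku\big(1-\min(1,(k-1)u)\big).$$
Summing against $f[k]$ gives $mu\ge1-f(1-u)\ge mu(1-\psi(mu))$.

Set $v_k=\lambda e^{-S_k}$, $u_n=v_n$ and $u_{k-1}=1-f_k(1-u_k)$. Backward induction gives $u_k\le v_k$ and
$$u_{k-1}/v_{k-1}\ge u_k/v_k-\psi_k(v_{k-1}).$$
Sum over $k$. ∎

**Proposition 8.** *Assume (A), and let $M_k=Z_ke^{-S_k}/z$. As $z\to\infty$, uniformly in $n\ge0$ and for each $\varepsilon>0$,*
$$\mathbf P_z(Z_n>0)\sim\bar h_n(\log z),\qquad\mathbf P_z\Big(\max_{k\le n}|M_k-1|>\varepsilon\ \Big|\ Z_n>0\Big)\to0.$$

*Proof.* Let $n=n(z)$ be arbitrary. Put $y=\log z$, $v_k=e^{-y-S_k}$ and $\mathbf P^*=\mathbf P_z(\,\cdot\mid R_n\le y)$. This conditioning involves only the environment, and $v_n\le1$ under $\mathbf P^*$.

Fix $1\le k\le n$ and condition on all $f_j$ with $j\ne k$. Then $v_{k-1}$ is determined, and $\{R_n\le y\}$ is either empty or of the form $\{X_k\ge t\}$. Since $\min(1,v\zeta)\le v^\delta\zeta^\delta$, condition (A) gives
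$$\mathbf E^*\psi_k(v_{k-1})\le C\,\mathbf E^*v_{k-1}^\delta.$$
By Lemma 6, both $\sum_{k\le n}\psi_k(v_{k-1})$ and $v_n$ tend to $0$ in $\mathbf P^*$-probability. Lemma 7 with $\lambda=1/z$ shows that $z(1-f_{0,n}(1-v_n))\to1$ in $\mathbf P^*$-probability. Therefore
$$\mathbf E^*(1-v_n)^{Z_n}=\mathbf E^*f_{0,n}(1-v_n)^z\to e^{-1}.$$
We have $|(1-v)^k-e^{-vk}|\le v$ for $v\in[0,1]$ and integers $k\ge0$. Since $M_n=v_nZ_n$, it follows that $\mathbf E^*e^{-M_n}\to e^{-1}$.

Also $\mathbf E^*M_n=1$, so
$$\mathbf E^*\big[e^{-M_n}-e^{-1}+e^{-1}(M_n-1)\big]\to0.$$
The integrand is a nonnegative convex function of $M_n$ that vanishes only at $1$. Thus $M_n\to1$ in probability, and $\mathbf E^*|M_n-1|=2\mathbf E^*(1-M_n)^+\to0$.

Given the environment, $(M_k)$ is a martingale. By Doob's inequality, the event $G=\{\max_{k\le n}|M_k-1|\le\varepsilon\}$ satisfies $\mathbf P^*(G)\to1$. For $\varepsilon<1$ it implies $Z_n>0$. By (10) and (11),
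$$(1-o(1))h_n(y)\le\mathbf P_z(G)\le\mathbf P_z(Z_n>0)\le\bar h_n(y)=(1+o(1))h_n(y).$$
Both assertions follow. ∎

## 4. A large first step

For quantities depending on $n$ and $\ell$, write $a_{n,\ell}\simeq b_{n,\ell}$ if
$$\lim_{\ell\to\infty}\limsup_{n\to\infty}|a_{n,\ell}-b_{n,\ell}|/p_n=0.$$
By Theorem 3(i), fixed shifts of $n$ in $p_n$ are harmless.

In Sections 4 and 5 we assume (H). Recall that $(f,X)$ is independent of $(R_n,W_n)$. Wald's identity for the ladder epochs and a first-step decomposition give
$$V(x)=\mathbf E\tau_x/\mathbf E\tau\quad(x\ge0),\qquad\mathbf EV(X)=1-1/\mathbf E\tau.\tag{12}$$
Since $\mathbf Eh_n(X)=p_{n+1}$, Theorem 3 and (12) yield
$$\mathbf P(X\ge R_n,\ X>\ell)=p_{n+1}-\mathbf E[h_n(X);X\le\ell]\simeq p_n/\mathbf E\tau.\tag{13}$$

For $k\ge1$ and $w\ge0$, put
$$g_k(w)=1-f(1-e^{-w})^k,\qquad c_k=\mathbf E[1-\gamma^k].$$
The function $g_k$ is nonincreasing, and $g_k(w)\le\min(1,ke^{X-w})$.

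**Lemma 9.** *Under (H) and (G), $\ \mathbf E[g_k(R_n);X>\ell]\simeq c_kp_n/\mathbf E\tau$.*

*Proof.* For every $c>0$ we have
$$\mathbf P(R_n\le\ell<X)=h_n(\ell)\bar F(\ell)\simeq0,\tag{14}$$
$$\mathbf P(0\le X-R_n\le c,\ X>\ell)\le\mathbf E[h_n(X)-h_n(X-2c);X>\ell]\simeq0,\tag{15}$$
$$\mathbf E[e^{X-R_n};\ell<X<R_n]=\mathbf E[\bar h_n(X)-h_n(X);X>\ell]\simeq0.\tag{16}$$
Relation (14) holds because $V(\ell)\bar F(\ell)\le\mathbf E[V(X);X>\ell]\to0$. In (15) and (16), Theorem 3(iii) and (10) bound the integrands by $\varepsilon_\ell h_n(X)$ for all $n$, where $\varepsilon_\ell\to0$.

From (13)–(16),
$$\mathbf E[g_k(R_n);X>\ell]\simeq\mathbf E[g_k(R_n);X>R_n>\ell],\qquad\mathbf P(X>R_n>\ell)\simeq p_n/\mathbf E\tau.$$

Next, for each $\varepsilon>0$ there is $c$ such that, for all $r\ge c$,
$$\big|\mathbf E[g_k(r);X>r]-c_k\bar F(r)\big|\le\varepsilon\bar F(r)+c\,\mathbf P(r<X\le r+c).\tag{17}$$
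Otherwise, for each integer $c$ some $r_c\ge c$ violates (17). The left side is at most $\bar F(r_c)$, so $\mathbf P(X\le r_c+c\mid X>r_c)<1/c$. Thus $(r_c)$ is flat. But $|\mathbf E[g_k(r_c)\mid X>r_c]-c_k|>\varepsilon$, contradicting (G).

For $\ell\ge c$, integrate (17) over $r>\ell$ against the law of $R_n$. The first term on the right contributes at most $\varepsilon p_{n+1}$. The second contributes $\simeq0$ by (15). Since $\varepsilon$ is arbitrary, the lemma follows. ∎

The next lemma is needed only for cases (B) and (C). For regularly varying tails, the first-passage asymptotics in it go back to [6].

**Lemma 10.** *Under (H) and either (B) or (C), there are constants $w_n\to\infty$ such that*
$$\mathbf P(W_n\le w_n)\to1,\qquad\bar F(w_n)\sim\bar F(an)\sim p_n/\mathbf E\tau.$$

*Proof in case (B).* Intermediate regular variation gives $\bar F(cx)=O(\bar F(x))$ for each $c>0$, and $\bar F(y)\sim\bar F(x)$ whenever $y\sim x\to\infty$. Also $R_n/n\to a$ a.s.

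*Choice of $w_n$.* Define
$$\Delta_k(w)=-\log\{e^w(1-f_k(1-e^{-w}))\}.$$
By convexity of $f_k$, this decreases from $-\log(1-f_k(0))$ to $-X_k$ as $w$ increases from $0$ to $\infty$. Both endpoints are integrable, so $\mathbf E\Delta_1(w)\downarrow a$.

The variable $\widetilde W_n=-\log(1-f_n\circ\dots\circ f_1(0))$ has the law of $W_n$, and
$$\widetilde W_n=\widetilde W_{n-1}+\Delta_n(\widetilde W_{n-1})\ge-S_n\to\infty.$$
For each fixed $w$, its increments are therefore eventually at most $\Delta_n(w)$. The strong law, followed by $w\to\infty$, gives $\limsup\widetilde W_n/n\le a$ a.s. We may thus choose $w_n\sim an$.

*Asymptotics of $p_n$.* Let
$$n'=\lfloor n/16\rfloor,\qquad B_n=\{\max_{i\le n}X_i\le an/8\},\qquad\sigma=n'\wedge\min\{k:S_k>an/8\}.$$
The Markov property gives $p_{n'}\ge\mathbf P(\tau>\sigma)h_{n'}(an/8)$, and $h_{n'}(an/8)\to1$. On $B_n$ we have $S_\sigma\le an/4$. Hence
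$$\mathbf P(\tau>n,B_n)\le\mathbf P(\tau>\sigma)\,h_{n-n'}(an/4)=o(p_{n'}).$$
On the other hand,
$$\mathbf P(\tau>n,B_n^c)\le\sum_{i\ge1}p_{i-1}\bar F(an/8)=\mathbf E\tau\,\bar F(an/8).$$
So $r_n=p_n/\bar F(an)$ satisfies $r_n\le C+o(1)r_{n'}$ and is bounded. In particular, $\mathbf P(\tau>n,B_n)=o(\bar F(an))$.

Let $0<\varepsilon<a/2$. On $B_n^c$, either some $X_i$ with $2\le i\le n$ exceeds $an/8$, or $X_1$ does. Thus
$$\begin{aligned}\mathbf P(\tau>n,X_1>\ell)\le{}&o(\bar F(an))+\mathbf E[\tau;X_1>\ell]\,\bar F(an/8)\\&+\bar F(an/8)\,h_{n-1}((a-\varepsilon)n)+\bar F((a-\varepsilon)n).\end{aligned}$$
For large $n$, the same probability is at least $\bar F((a+\varepsilon)n)\,h_{n-1}((a+\varepsilon)n)$. The two factors $h_{n-1}$ tend to $0$ and $1$ respectively. Hence
$$\lim_{\ell\to\infty}\limsup_n\big|\mathbf P(\tau>n,X_1>\ell)/\bar F(an)-1\big|=0.$$
By (13), $\mathbf P(\tau>n,X_1>\ell)\simeq p_n/\mathbf E\tau$. Therefore $p_n\sim\mathbf E\tau\,\bar F(an)$.

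*Proof in case (C).* Lemma 7 with $\lambda=e^{S_n}/n$ gives $e^{-W_n}\ge n^{-1}e^{S_n}(1-\Sigma_n)$. By time reversal, the sum $\Sigma_n$ has the law of $\sum_{k\le n}\psi_k(e^{S_k}/n)$.

The series $\sum_k\psi_k(e^{S_k})$ converges a.s. Indeed, $S_k\le-ak/2$ eventually, and $\mathbf E\log^+\zeta<\infty$ implies $\sum_k\mathbf E\min(1,e^{-ak/2}\zeta)<\infty$. By dominated convergence, $\Sigma_n\to0$ in probability.

Thus $W_n\le-S_n+\log(2n)$ with probability tending to $1$. By the central limit theorem, $\mathbf P(W_n\le w_n)\to1$ for $w_n=an+t_n\sqrt n$ and any $t_n\to\infty$. If $t_n$ grows slowly enough, then $\bar F(w_n)\sim\bar F(an)$. The remaining equivalence is part of (C). ∎

**Lemma 11.** *Under the hypotheses of Theorem 1, for every $k\ge1$,*
$$\mathbf P_k(Z_{n+1}>0,\ X_1>\ell)\simeq c_kp_n/\mathbf E\tau.$$

*Proof.* The left side equals $\mathbf E[g_k(W_n);X>\ell]$. Since $W_n\ge R_n$, Lemma 9 gives the upper bound. It remains to prove the lower bound.

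*Case (A).* Let $Y$ have generating function $f(s)^k$ given $f$. Then
$$\mathbf E[g_k(W_n);X>\ell]=\sum_{z\ge1}\mathbf P(Y=z,X>\ell)\,\mathbf P_z(Z_n>0),$$
$$\mathbf E[g_k(R_n);X>\ell]\le\sum_{z\ge1}\mathbf P(Y=z,X>\ell)\,\bar h_n(\log z).$$
By Proposition 8, choose $z_0$ such that $\bar h_n(\log z)\le(1+\varepsilon)\mathbf P_z(Z_n>0)$ for all $z\ge z_0$ and all $n$. Using (11) for $z<z_0$, we get
$$\mathbf E[g_k(R_n);X>\ell]\le(1+\varepsilon)\,\mathbf E[g_k(W_n);X>\ell]+Cz_0\bar F(\ell)p_n.$$
The last term is $\simeq0$, so Lemma 9 gives the lower bound.

*Cases (B) and (C).* Every sequence tending to infinity is flat. By Lemma 10 and (G), for large $n$,
$$\mathbf E[g_k(W_n);X>\ell]\ge\mathbf P(W_n\le w_n)\,\mathbf E[g_k(w_n);X>w_n]\sim c_kp_n/\mathbf E\tau.\qquad∎$$

## 5. Proofs of Theorems 1 and 2

By (11),
$$0<\mathbf E[1-\gamma]\le K\le\sum_{j\ge0}\mathbf P(Z_j>0)\le C\,\mathbf E\tau<\infty.$$

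We will also need
$$\mathbf E[\bar V(\log Z_j);Z_j>0]<\infty.\tag{18}$$
To see this, use subadditivity of $V$ and $V(x)\le C(1+x^+)$. On $\{Z_j>0\}$ they give
$$V(\log Z_j+\mathcal E)\le\sum_{i\le j}V(X_i^+)+C(1+Z_je^{-S_j}+\mathcal E).$$
The right side is integrable by (12).

**The first large jump occurs at a fixed time.** For $j\ge1$ and $n\ge j$,
$$\mathbf P(U=j,Z_n>0)=\sum_{k\ge1}\mathbf P(Z_{j-1}=k,\ U\ge j)\ \mathbf P_k(Z_{n-j+1}>0,\ X_1>\ell).$$
By (11), the last factor is at most $\bar h_{n-j+1}(\log k)\le C_jkp_n$. Also $\mathbf E[Z_{j-1};U\ge j]\le e^{(j-1)\ell}$. So dominated convergence applies for fixed $\ell$. By (10), the sum over $k>k_0$, divided by $p_n$, has limit superior at most
$$\mathbf E[\bar V(\log Z_{j-1});Z_{j-1}>k_0].$$
This bound does not depend on $\ell$, and it tends to $0$ as $k_0\to\infty$ by (18).

For $k\le k_0$, apply Lemma 11 and note that $\mathbf P(U\ge j)\to1$ as $\ell\to\infty$. We obtain
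$$\mathbf P(U=j,Z_n>0)\simeq\frac{p_n}{\mathbf E\tau}\sum_{k\ge1}\mathbf P(Z_{j-1}=k)c_k=\frac{p_n}{\mathbf E\tau}\,\mathbf E[1-f_{0,j-1}(\gamma)].\tag{19}$$

**The first large jump occurs late.** Given the environment, the survival probability is at most $e^{-R_n}$, which is the conditional probability that $R_n\le\mathcal E$. Therefore
$$\mathbf P(U>J,Z_n>0)\le\mathbf E[h_{n-J}(\mathcal E+S_J);R_J\le\mathcal E,\ S_J\le J\ell].$$
By (9), dominated convergence and (12), for every $\ell$,
$$\limsup_n\frac{\mathbf P(U>J,Z_n>0)}{p_n}\le\mathbf E[V(\mathcal E+S_J);R_J\le\mathcal E]=\frac{\mathbf E(\tau_{\mathcal E}-J)^+}{\mathbf E\tau}.\tag{20}$$
This tends to $0$ as $J\to\infty$, because $\mathbf E\tau_{\mathcal E}=\bar V(0)\,\mathbf E\tau<\infty$.

Sum (19) over $j\le J$ and use (20). Letting $n$, $\ell$ and $J$ tend to infinity in that order proves (3). Lemma 10 gives the last assertion of Theorem 1. ∎

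**Proof of Theorem 2.** The limit for $U$ follows from (19) and (3).

By (3) and Theorem 3(i), for each $k\ge1$,
$$\mathbf P(Z_n=k)\,\mathbf E[f(0)^k]\le\mathbf P(Z_n>0)-\mathbf P(Z_{n+1}>0)=o(p_n).$$
Since $\mathbf P(m<1)>0$, we have $\mathbf E[f(0)^k]>0$. So $Z_n\to\infty$ in conditional probability.

For the last assertion, (20) reduces the problem to finitely many values $U=j$. For each $z_0$, (11) gives
$$\mathbf P(U=j,\ Z_j\le z_0,\ Z_n>0)\le Cz_0\bar F(\ell)p_{n-j}\simeq0.$$
On $\{U=j,Z_j>z_0\}$, apply the Markov property at time $j$ and Proposition 8. The conditional probability of a deviation larger than $\varepsilon$, given survival, tends to $0$ as $z_0\to\infty$, uniformly in $n$ and $\ell$. ∎

## 6. Proof of Theorem 4

Let $\underline\theta$ and $\overline\theta$ be the lower and upper limits of $\mathbf P(Z_n>0)/p_n$. By (11), $\overline\theta<\infty$.

For every oscillating walk, $V$ is harmonic for the killed walk [3]:
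$$\mathbf E[V(x+S_J);R_J\le x]=V(x)\qquad(x\ge0).$$
For fixed $J$, this identity together with (9), (10) and Theorem 3 gives
$$\mathbf P(Z_n>0,S_J>\ell)\le\bar h_n(0)-\mathbf E[h_{n-J}(\mathcal E+S_J);R_J\le\mathcal E,\ S_J\le\ell]\simeq0.$$
On the complementary event, $\mathbf E[Z_J;S_J\le\ell]\le e^\ell$. The Markov property at time $J$, (10), (11) and dominated convergence now yield
$$\overline\theta\le\mathbf E[\bar V(\log Z_J);Z_J>0].$$

Fix $\varepsilon\in(0,1)$. By Proposition 8 and Fatou's lemma, there is $z_0$, independent of $J$, such that
$$\underline\theta\ge(1-\varepsilon)\,\mathbf E[\bar V(\log Z_J);Z_J\ge z_0]\ge(1-\varepsilon)\overline\theta-\bar V(\log z_0)\,\mathbf P(Z_J>0).$$
Since $\mathbf P(m>1)>0$, we have $\mathbf P(Z_J\ge2^J)>0$. The first inequality therefore shows that $\underline\theta>0$. Finally, $\mathbf P(Z_J>0)\le Cp_J\to0$. Letting $J\to\infty$ and then $\varepsilon\to0$ gives $\underline\theta=\overline\theta$. ∎

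## 7. Logarithmic moments do not suffice for arbitrary tails

**Proposition 12.** *There is an environment satisfying (H) and (G), with all moments of $X$ and $\log^+\eta$ finite, for which $\liminf_n\mathbf P(Z_n>0)/p_n=0$.*

*Proof.* Let $N_i=10^{5^i}$ for $i\ge1$. Let $\mathbf P(X=N_i)=e^{-\sqrt{N_i}}$, and let $X=-1$ otherwise. Then $\mathbf EX<-1/2$, all moments of $X$ are finite, and (H) holds.

When $X=N_i$, *mark* the environment by an independent fair coin. In a marked environment, an individual has $L_i=\lceil e^{N_i^3}\rceil$ children with probability $e^{N_i}/L_i$, and none otherwise. In every other environment the offspring law is Poisson with mean $e^X$. Then $\log^+\eta\le|X|^3+1$, and (G) holds with $\gamma$ uniform on $\{0,1\}$.

Fix $j\ge1$, put $n=4jN_i$, and let $i\to\infty$. Taking the first $4j$ steps equal to $N_i$ shows that $p_n\ge e^{-4j\sqrt{N_i}}$. We divide the environments up to time $n$ into four cases.

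1. *Some step exceeds $N_i$.* This has probability at most $2ne^{-N_i^{5/2}}$.

2. *No step exceeds $N_i$, and fewer than $j$ steps equal $N_i$.* Then $S_n\le n/4+\sum_{k\le n}X_k\mathbf 1\{X_k<N_i\}$. The summands are i.i.d., lie in $[-1,N_i^{1/5}]$, and have mean below $-1/2$. By Hoeffding's inequality, their sum exceeds $-3n/8$ with probability at most $e^{-cN_i^{3/5}}$ for some $c>0$. Otherwise $e^{-W_n}\le e^{S_n}\le e^{-n/8}$.

3. *No step exceeds $N_i$, and some step $X_k=N_i$ is marked.* Then $Z_k$ is a multiple of $L_i$, so $e^{-W_n}\le e^{S_k}/L_i\le e^{4jN_i^2-N_i^3}$.

4. *At least $j$ steps equal $N_i$, and none of them is marked.* Given the walk, this has probability at most $2^{-j}$. By (11), its contribution to $\mathbf P(Z_n>0)$ is at most $2^{-j}\mathbf Ee^{-R_n}\le C2^{-j}p_n$.

These cases are exhaustive, and the first three contribute $o(p_n)$. Hence $\liminf_n\mathbf P(Z_n>0)/p_n\le C2^{-j}$, where $C$ does not depend on $j$. Let $j\to\infty$. ∎

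## References

[1] V. I. Afanasyev, J. Geiger, G. Kersting, V. A. Vatutin, Criticality for branching processes in random environment, *Ann. Probab.* 33 (2005).

[2] V. Bansaye, V. Vatutin, On the survival probability for a class of subcritical branching processes in random environment, *Bernoulli* 23 (2017).

[3] J. Bertoin, R. A. Doney, On conditioning a random walk to stay nonnegative, *Ann. Probab.* 22 (1994), 2152–2167.

[4] K. L. Chung, P. Erdős, Probability limit theorems assuming only the first moment I, *Mem. Amer. Math. Soc.* 6 (1951).

[5] D. Denisov, V. Shneer, Asymptotics for the first passage times of Lévy processes and random walks, *J. Appl. Probab.* 50 (2013), 64–84; arXiv:0712.0728.

[6] R. A. Doney, On the asymptotic behaviour of first passage times for transient random walk, *Probab. Theory Related Fields* 81 (1989).

[7] C. Dong, C. Smadi, V. A. Vatutin, Critical branching processes in random environment and Cauchy domain of attraction, arXiv:1910.13190.

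[8] W. Feller, *An Introduction to Probability Theory and Its Applications*, Vol. II, 2nd ed., Wiley, 1971.

[9] S. Janson, Simply generated trees, conditioned Galton–Watson trees, random allocations and condensation, *Probab. Surveys* 9 (2012).

[10] W. L. Smith, W. E. Wilkinson, On branching processes in random environments, *Ann. Math. Statist.* 40 (1969).

[11] V. Vatutin, X. Zheng, Subcritical branching processes in a random environment without the Cramer condition, *Stochastic Process. Appl.* 122 (2012), 2594–2609; arXiv:1110.1523.

[12] H. Wu, W. Xu, Local limit theorems for heavy-tailed Lévy processes with negative drift, arXiv:2611.03385.

[13] W. Xu, Asymptotic results for heavy-tailed Lévy processes and their exponential functionals, *Bernoulli* 27 (2021).

[14] W. Xu, Asymptotics for exponential functionals of random walks, arXiv:2201.02975.
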